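\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{remark}[thm]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\od}{od}

\title{Sharp thresholds in random representable matroids:\\ all increasing properties, parameters, submatroids and minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Add uniformly random vectors of $\FF_q^n$ one at a time and consider the matroid they represent. We prove that the hitting time of every increasing property has standard deviation $O((1+m/n)\log(2+m/n))$, where $m$ is its median. Thus every property that appears in linear time does so within a bounded number of steps, and every subexponential threshold is sharp. The bound is best possible. We also prove that every Lipschitz parameter of a uniformly random binary matroid has bounded variance. Finally, we locate asymptotically the threshold of every submatroid that appears in polynomial time, and of every minor with $o(n)$ elements.
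\end{abstract}

\section{Introduction}

Erd\H{o}s and R\'enyi~\cite{ER} observed that many properties of a growing random graph appear abruptly. Their examples were later explained by theorems about all increasing properties at once. Bollob\'as and Thomason~\cite{BT} proved that a threshold always exists. Friedgut and Kalai~\cite{FK} and Friedgut~\cite{Fr} showed when it is sharp. Park and Pham~\cite{PP} located it up to a logarithmic factor.

The corresponding process for representable matroids goes back to Kelly and Oxley~\cite{KO}. Let $v_1,v_2,\ldots$ be independent uniform vectors in $\FF_q^n$, write $A_m=[v_1,\ldots,v_m]$, and let $M[A_m]$ be the column matroid of $A_m$. Kordecki and {\L}uczak~\cite{KL} studied circuits and connectivity in this setting, and Altschuler and Yang~\cite{AY} studied fixed minors. Gao, Mausberg and Nelson~\cite{GMN} followed the minors, circuits, connectivity and critical number through the whole evolution. Each of these results rests on a calculation designed for one property, and gives concentration only when that calculation also finds the threshold.

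We prove one concentration theorem for all increasing properties. It shows that matroid thresholds are far narrower than one would guess from other random structures. For example, the time at which a random 3-SAT formula on $n$ variables becomes unsatisfiable has mean and variance of order $n$~\cite{SAT}. In the matroid process, a hitting time with mean of order $n$ always has bounded variance. We describe this result first, and then turn to parameters, submatroids and minors.

Logarithms are natural unless a base is shown. Asymptotic statements refer to $n\to\infty$ with $q$ fixed, and a.a.s.\ means with probability tending to one. Properties and matroids may depend on $n$.

\subsection{Thresholds}

A family of matrices with $n$ rows, or a function on such matrices, is \emph{invariant} if it is unaffected by invertible row operations and by permutations of the columns. Anything determined by the isomorphism type of the matroid is invariant. An \emph{increasing property} is a nonempty invariant family $\cP$ that is closed under appending a column and does not contain the matrix with no columns. Let $\tau_\cP$ be the least $m$ with $A_m\in\cP$. Its \emph{median} $m_\cP$ is the least $m$ with $\pr(\tau_\cP\le m)\ge1/2$. Define
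\[
w(m)=\Big(1+\frac mn\Big)\log\Big(2+\frac mn\Big).
\]
Our main result is the following.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all $n$ and $q$ and every increasing property $\cP$,
\[
\ex(\tau_\cP-m_\cP)^2\le C\,w(m_\cP)^2 .
\]
Moreover, for every integer $0\le t\le m_\cP$,
\[
\pr(|\tau_\cP-m_\cP|>t)\le 2\exp\Big(-\frac{t}{480\,w(m_\cP)}\Big)+48q^{-n/2}.
\]
\end{thm}

If $m_\cP=O(n)$, then $\tau_\cP$ has bounded variance. If $n/2\le m_\cP\le q^{o(n)}$, then a.a.s.\ $\tau_\cP\sim m_\cP$. Neither conclusion requires the value of $m_\cP$. For instance, the hitting time of each of the following properties has bounded variance.
\begin{enumerate}[(i)]
\item Having a circuit of a given length $k=\Theta(n)$ with $k\le n$, or having critical number above a given constant. These times were found to first order in~\cite{GMN}.
\item Having rank $n$ and being vertically $k$-connected, for any $k=k(n)$. This property is increasing by~\cite{Cu} and appears in linear time by~\cite{KO}. For $k=\Theta(n)$, the bounds in~\cite{KO,GMN} do not agree even to first order.
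\item For $q=2$, generating a Cayley graph whose chromatic number exceeds a given constant. This happens in linear time by Alon~\cite{Al}.
\end{enumerate}

Theorem~\ref{thm:main} cannot be improved, and short circuits are the extremal example. In the linear range we obtain the exact exponential rate of the worst lower tail. Let
\[
H_q(x)=x\log_q(q-1)-x\log_qx-(1-x)\log_q(1-x).
\]
For $\beta\ge1$, let $\delta_\beta\in(0,1-1/q]$ be the solution of $H_q(\delta_\beta)=1/\beta$. This is the relative Gilbert--Varshamov distance.

\begin{thm}\label{thm:sharp}
\begin{enumerate}[(a)]
\item Suppose that $m_\cP/n\to\beta\in[1,\infty)$. For each fixed integer $t\ge0$, both $\pr(\tau_\cP<m_\cP-t)$ and $\pr(\tau_\cP>m_\cP+t)$ are at most $(1-\delta_\beta)^t+o(1)$.
\item Let $\beta>1$, and let $\cP$ be the property of having a circuit of length at most $\delta_\beta\beta n$. Then $m_\cP\sim\beta n$, and $\pr(\tau_\cP\le m_\cP-t)\ge\frac13(1-\delta_\beta)^t-o(1)$ for each fixed integer $t\ge0$.
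\item Let $1\le k\le n/8$, and let $\cP$ be the property of having a circuit of length at most $k$. Then $\Var\tau_\cP=\Omega(w(m_\cP)^2)$, uniformly in $k$.
\end{enumerate}
\end{thm}

The medians in (c) range from $\Theta(n)$ to $\Theta(q^n)$. For fixed $k$ the median has order $q^{n/k}$ and the threshold is not sharp. So the condition $m_\cP\le q^{o(n)}$ above is needed.

The upper bounds come from an inequality of Kruskal--Katona type. For a family $\cA$ of $n\times m$ matrices, let $\partial\cA$ consist of all matrices obtained from members of $\cA$ by deleting one column. Put
\[
\eta(m,g)=q^{-n}\sum_{\ell=1}^g\binom m\ell(q-1)^\ell .
\]

\begin{thm}\label{thm:shadow}
Let $\cA$ be an invariant family of $n\times m$ matrices. Let $a=\pr(A_m\in\cA)>0$ and $b=\pr(A_{m-1}\in\partial\cA)$. For every integer $0\le g\le(1-1/q)n$ and every $0\le\delta\le\min\{1,(g+1)/m\}$,
\[
\frac{1-b}{b}\le(1-\delta)\frac{1-a}{a}+\frac{6\delta\,\eta(m,g)}{a^2}.
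\]
\end{thm}

The reason behind Theorem~\ref{thm:shadow} is that all independent tuples of a given length are equivalent under row operations. An invariant function therefore has almost no correlation with functions of fewer columns than the girth. Its variance must come from interactions among at least that many columns, and such interactions make each single column influential.

Theorems~\ref{thm:main}--\ref{thm:shadow} are proved in Section~\ref{sec:thresholds}.

\subsection{Parameters}

Call a function of a matrix \emph{Lipschitz} if replacing one column changes it by at most one. The bounded differences inequality confines such a function to an interval of length $O(\sqrt m)$. For invariant functions and $m=O(n)$, a bounded interval suffices.

\begin{thm}\label{thm:param}
There is an absolute constant $C$ such that, for all $n$, $m$ and $q$, every invariant Lipschitz function $F$ on $n\times m$ matrices satisfies $\Var F(A_m)\le Cw(m)$. If $x_0$ is the least median of $F(A_m)$, then for every integer $t\ge0$,
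\[
\pr(|F(A_m)-x_0|\ge t+1)\le2\exp\Big(-\frac t{120\,w(m)}\Big)+48q^{-n/2}.
\]
\end{thm}

In particular, the covering radius of a random linear code of fixed positive rate has bounded variance. So does the least number of columns that must be replaced to obtain a member of any given nonempty invariant family.

\begin{cor}\label{cor:binary}
Let $F$ be an isomorphism-invariant parameter of binary matroids that changes by at most one when an element is deleted or contracted. If $M$ is chosen uniformly from the binary matroids on $\{1,\ldots,m\}$, then $\Var F(M)$ is at most an absolute constant.
\end{cor}

This covers branch-width, path-width, and the size of a largest minor in any given minor-closed class. The analogous statement for graphs is false. Deleting a vertex changes the chromatic number by at most one, yet Heckel~\cite{He} showed that the chromatic number of $G(m,1/2)$ is not concentrated on $m^{1/4-\eps}$ consecutive values. The proofs are in Section~\ref{sec:param}.

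\subsection{Submatroids}

Oxley~\cite{Ox84} and Kordecki~\cite{Ko} found thresholds for small submatroids, and~\cite{KL,GMN} treat circuits of all lengths. We allow an arbitrary non-free $\FF_q$-representable matroid $N$ of rank at most $n$. Let $\tau_N^{\rm sub}$ be the first time that $M[A_m]$ has a submatroid isomorphic to $N$. The \emph{expectation threshold} $m_E(N)$ is the least $m$ such that every submatroid of $N$ has at least $1/2$ copies in $M[A_m]$ in expectation.

For graphs, Kahn and Kalai~\cite{KK} conjectured that the corresponding quantity determines the threshold up to a logarithmic factor, and a proof appears in~\cite{KK2}. For matroids the factor is $1+o(1)$ over a wide range.

\begin{thm}\label{thm:sub}
Let $N$ be as above, with co-rank $c$, and suppose that $m_E=m_E(N)$ satisfies $\log m_E=o(n^{1/3})$. Then $c=O(\log m_E)$ and
\[
\ex\,|\tau_N^{\rm sub}-m_E|=O(c^2w(m_E))=o(m_E).
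\]
\end{thm}

Thus, when $m_E=O(n)$, the first moment predicts the hitting time to within $O(\log^2n)$ steps. If also $c$ is bounded, as for Hamilton circuits, the error is $O(1)$. Section~\ref{sec:sub} contains the proof.

\subsection{Minors}

Let $N$ be a non-free $\FF_q$-representable matroid with rank $r$ and co-rank $c$, and let $\tau_N$ be the first time that $M[A_m]$ has an $N$-minor. For fixed $N$, the difference $\tau_N-n$ is bounded in probability~\cite{AY}. Gao, Mausberg and Nelson~\cite{GMN} showed that a.a.s.\ $\tau_N$ is the time at which the co-rank reaches $c$, provided that $rq^{rc}=o(n)$. They also obtained asymptotic results for simple matroids of small logarithmic rank and for large projective geometries.

We determine $\tau_N$ asymptotically whenever $N$ has $o(n)$ elements. Let $\pi_N(s)$ be the probability that the matroid of a uniform $r\times s$ matrix has a submatroid isomorphic to $N$, and define
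\[
m_N=\min\Big\{m\ge n:\ \binom m{n-r}\pi_N(m)\ge1\Big\}.
\]
This is the threshold one would expect if the contractions of $M[A_m]$ to rank $r$ were independent.

\begin{thm}\label{thm:minor}
If $|N|=o(n)$, then a.a.s.\ $\tau_N\sim m_N$.
\end{thm}

For somewhat smaller $N$, the answer in the linear range depends only on the product $rc$.

\begin{cor}\label{cor:minor}
Suppose that $|N|=o(n/\log n)$ and $rc/n\to\gamma\in[0,\infty)$. Let $\beta\ge1$ satisfy
\[
\beta\log\beta-(\beta-1)\log(\beta-1)=\gamma\log q .
\]
Then a.a.s.\ $\tau_N\sim\beta n$, and $\Var\tau_N=O(1)$.
\end{cor}

Theorem~\ref{thm:minor} fails for some matroids of linear size; see Remark~\ref{rem:linear}. For larger $N$ we do not locate the threshold, although Theorem~\ref{thm:main} still bounds its width. The proofs are in Section~\ref{sec:minor}.

\subsection{Other related work}

The use of symmetry to push Fourier weight to high levels is due to Bourgain and Kalai~\cite{BK}. Their results, like those of~\cite{FK}, concern far denser random sets than ours. The criteria of Friedgut and Bourgain~\cite{Fr} apply to sparse random sets. They are stated in the binomial model, where the size of the set already fluctuates by $\sqrt m$. Variance bounds that beat the Efron--Stein inequality are known as superconcentration~\cite{Ch}.

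The closest result to Theorem~\ref{thm:shadow} is due to Rossman~\cite{Ro}. He proved a shadow inequality in the lattice of subspaces, also in terms of odds and also by a spectral argument, and deduced bounded windows there. His setting corresponds to adding rows to a matrix. Properties such as having a given minor are not monotone in that order.

Mosheiff, Resch, Ron-Zewi, Silas and Wootters~\cite{MRRSW} characterised the thresholds of local properties of random linear codes by first moments over subspaces. The second moment calculation in Section~\ref{sec:sub} follows the same principle. Hao, Huang, Livshyts and Tikhomirov~\cite{HHLT} found the distribution of the minimum distance of a random linear code.

Ascoli, Frederickson, Frederickson, McFarland and Post~\cite{AFFMP} proved that almost every binary matroid on at least $5.7k^2$ elements has every binary matroid on any $k$ of its elements as a minor; see also~\cite{CX}. Section~\ref{sec:minor} shares with their work the idea of a second moment over pivots, with characters grouped by rank.

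\section{Preliminary}

Our matroid terminology follows~\cite{Ox}; a submatroid is a restriction. We write $[m]=\{1,\ldots,m\}$, and $\gbinom nk$ for the number of $k$-dimensional subspaces of $\FF_q^n$. Since $\prod_{i\ge1}(1-q^{-i})>1/4$, we have $\gbinom nk\le4q^{k(n-k)}$. For $j\le n$, a list of $j$ independent uniform vectors in $\FF_q^n$ is linearly independent with probability greater than $1/4$, and is dependent with probability at most $q^{j-n}$.

We use the Hoeffding (Efron--Stein) decomposition~\cite[Section 8.3]{OD}. Every real function $f$ of $v_1,\ldots,v_m$ is an orthogonal sum $\sum_{S\subseteq[m]}f_S$. Here $f_S$ depends only on the columns in $S$, and is orthogonal to every function that does not depend on some column in $S$. The conditional expectation of $f$ given the columns in $T$ is $\sum_{S\subseteq T}f_S$. Put $W_\ell(f)=\sum_{|S|=\ell}\ex f_S^2$, so that $\Var f=\sum_{\ell\ge1}W_\ell(f)$. If $f$ is symmetric in the columns, then $\ex f_S^2$ depends only on $|S|$, and hence
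\begin{equation}\label{eq:cond}
\ex\big[\ex(f\mid v_1,\ldots,v_{m-1})^2\big]=\sum_{\ell\ge0}\Big(1-\frac\ell m\Big)W_\ell(f).
\end{equation}

Write $\od(p)=p/(1-p)$. The next lemma turns growth of these odds into tail bounds.

\begin{lemma}\label{lem:tail}
Let $G$ be a distribution function, and let $x_0$ be the least $x$ with $G(x)\ge1/2$. Let $t\ge0$ be an integer and let $\lambda,\zeta>0$. Suppose that $\od(G(s-1))\le\lambda\od(G(s))$ for every $s\in\{x_0-t,\ldots,x_0+t\}$ with $G(s)(1-G(s))\ge\zeta$. Then $G(x_0-t-1)$ and $1-G(x_0+t)$ are both at most $\max\{\lambda^t,2\zeta\}$.
\end{lemma}

\begin{proof}
If $G(x_0-t-1)>2\zeta$, then the hypothesis applies to $s=x_0-t,\ldots,x_0-1$. So $\od(G(x_0-t-1))\le\lambda^t\od(G(x_0-1))\le\lambda^t$. If $1-G(x_0+t)>2\zeta$, then it applies to $s=x_0+1,\ldots,x_0+t$. So $1\le\od(G(x_0))\le\lambda^t\od(G(x_0+t))$.
\end{proof}

A matroid may have many representations over $\FF_q$. The following bound will be enough for us.

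\begin{lemma}\label{lem:reps}
At most $(q-1)^yq^{qx^2}$ matrices $T\in\FF_q^{x\times y}$ give the same labelled matroid $M[I\,|\,T]$.
\end{lemma}

\begin{proof}
The matroid determines which square submatrices of $T$ are singular. In particular, it determines the zero entries. For each pair of rows $i<i'$, it also determines the partition of their common support according to the value of $T_{i'j}/T_{ij}$. This partition has fewer than $q$ classes. The matrix can be recovered from the top nonzero entry of each nonzero column, together with the ratio on each class for each pair of rows.
\end{proof}

\section{Thresholds}\label{sec:thresholds}

The key estimate bounds the low levels of an invariant function by essentially the expected number of short linear dependencies.

\begin{lemma}\label{lem:level}
Let $f$ be an invariant function from $n\times m$ matrices to $[0,1]$. For $1\le\ell\le(1-1/q)n$,
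\[
W_\ell(f)\le6\binom m\ell(q-1)^\ell q^{-n}.
\]
\end{lemma}

\begin{proof}
Fix $S\subseteq[m]$ with $|S|=\ell$. Let $B$ be the submatrix of $A_m$ with columns $S$, let $K\le\FF_q^S$ be its kernel, and let $h=\ex(f\mid B)$. Two matrices with the same kernel differ by an invertible row operation. This operation preserves the distribution of the remaining columns. Hence $h$ is a function of $K$, which we write as $h(K)$.

Call a one-dimensional subspace of $\FF_q^S$ \emph{partial} if some coordinate vanishes on it. Define
\[
u=h(0)+\sum_{L\text{ partial}}\big(h(L)-h(0)\big)\mathbf 1_{\{L\le K\}}.
\]
Each term of $u$ depends on a proper subset of the columns in $S$. Therefore $\ex[f_S(h-u)]=\ex f_S^2$, and so $\ex f_S^2\le\ex(h-u)^2$.

If $K=0$ or $K$ is partial, then $h=u$. There are $(q-1)^{\ell-1}$ other one-dimensional subspaces. Each equals $K$ with probability at most $q^{-n}$, and then $|h-u|\le1$. If $\dim K=j\ge2$, then $|h-u|\le1+\gbinom j1\le q^j$, and this case has probability at most $\gbinom\ell jq^{-nj}$. Thus
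\[
\ex f_S^2\le(q-1)^{\ell-1}q^{-n}+4\sum_{j\ge2}q^{2j-j^2}q^{-j(n-\ell)}\le(q-1)^{\ell}q^{-n}+5q^{2\ell-2n}.
\]
Finally, $(q/(q-1))^{q-1}\le q$ for every integer $q\ge2$. Equivalently, $(q^2/(q-1))^{1-1/q}\le q$. Since $\ell\le(1-1/q)n$, this gives $q^{2\ell-2n}\le(q-1)^\ell q^{-n}$. Summing over $S$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
Let $f$ be the indicator function of $\cA$, and let $h=\ex(f\mid v_1,\ldots,v_{m-1})$. Then $\ex h=a$, and $h$ vanishes unless $A_{m-1}\in\partial\cA$. By the Cauchy--Schwarz inequality, $a^2\le b\,\ex h^2$. We have $1-\ell/m\le1-\delta$ for $\ell>g$. So~\eqref{eq:cond} and Lemma~\ref{lem:level} give
\begin{align*}
\frac{a^2}b&\le a^2+(1-\delta)\sum_{\ell\ge1}W_\ell(f)+\delta\sum_{\ell=1}^gW_\ell(f)\\
&\le a^2+(1-\delta)a(1-a)+6\delta\,\eta(m,g).
\end{align*}
Divide by $a^2$.
\end{proof}

We will use the theorem in the following form. If $0<a<1$ and $6\eta(m,g)\le\eps a(1-a)$, then
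\begin{equation}\label{eq:odds}
\od(1-b)\le\big(1-(1-\eps)\delta\big)\od(1-a).
\end{equation}

\begin{lemma}\label{lem:step}
Let $g=\lfloor n/(60\log(2+m/n))\rfloor$. Then $g\le n/2$, $(g+1)/m\ge1/(60w(m))$ and $\eta(m,g)\le q^{-n/2}$. Consequently, in the setting of Theorem~\ref{thm:shadow}, if $a(1-a)\ge12q^{-n/2}$, then
\[
\od(1-b)\le e^{-1/(120w(m))}\od(1-a).
\]
\end{lemma}

\begin{proof}
The first two inequalities are immediate. For the third, let $x=1/(8q(2+m/n))$. Then
\[
q^n\eta(m,g)\le x^{-g}(1+(q-1)x)^m\le x^{-g}e^{n/8}.
\]
Since $\log(2+m/n)\ge\log2$, we have $g\log(1/x)\le\frac n{60}(4+\log_2q)\le\frac n{12}\log_2q$. Hence $q^n\eta(m,g)\le\exp(\frac5{24}n\log_2q)\le q^{n/2}$. Now apply~\eqref{eq:odds} with $\eps=1/2$ and $\delta=1/(60w(m))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\tau=\tau_\cP$, $m_0=m_\cP$, $w=w(m_0)$ and $p_m=\pr(\tau\le m)$. Let $\cA$ be the family of $n\times m$ matrices outside $\cP$. Since $\cP$ is increasing, no member of $\partial\cA$ lies in $\cP$. Thus $1-a=p_m$ and $1-b\ge p_{m-1}$. By Lemma~\ref{lem:step},
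\begin{equation}\label{eq:growth}
\od(p_{m-1})\le e^{-1/(120w(m))}\od(p_m)\qquad\text{whenever }p_m(1-p_m)\ge12q^{-n/2}.
\end{equation}
For $m\le2m_0$ we have $w(m)\le4w$. Lemma~\ref{lem:tail} now gives the tail bound.

For the second moment, we use
\[
\ex(\tau-m_0)^2=\sum_{t\ge0}(2t+1)\pr(|\tau-m_0|>t).
\]
The terms with $t\le m_0$ contribute $O(w^2+m_0^2q^{-n/2})$. For $t>m_0$, split the columns into disjoint blocks of $m_0$. Each block independently lies in $\cP$ with probability at least $1/2$, so $\pr(\tau>m_0+t)\le2^{-t/m_0}$. This probability is also at most $\alpha=2e^{-m_0/(480w)}+48q^{-n/2}$. Taking the geometric mean of the two bounds, the terms with $t>m_0$ contribute $O(m_0^2\sqrt\alpha)$. Finally, $m_0^2e^{-m_0/(960w)}=O(w^2)$ and $m_0^2q^{-n/4}=O(m_0^2/n^2)=O(w^2)$. All these implied constants are absolute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Keep the notation of the previous proof. For (a), fix $0<\delta<\delta_\beta$ and $\eps>0$, and put $g=\lfloor\delta(m_0+t)\rfloor$. By concavity, $H_q(\delta_\beta)\ge\delta_\beta/(1-1/q)$, that is, $\delta_\beta\beta\le1-1/q$. So $g\le(1-1/q)n$ for large $n$. For all $m\le m_0+t$ we have $(g+1)/m\ge\delta$. The usual bound on the volume of a Hamming ball also gives
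\[
\eta(m,g)\le q^{(m_0+t)H_q(\delta)-n}=o(1).
\]
By~\eqref{eq:odds}, Lemma~\ref{lem:tail} applies with $\lambda=1-(1-\eps)\delta$ and $\zeta=o(1)$. Letting $\eps\to0$ and $\delta\to\delta_\beta$ proves (a).

Now let $\cP$ be the property of having a circuit of length at most $k$. Let $X$ count the one-dimensional subspaces of $\ker A_m$ whose support has size at most $k$. Then $A_m\in\cP$ if and only if $X>0$, and
\[
\nu(m):=\ex X=q^{-n}\sum_{\ell=1}^k\binom m\ell(q-1)^{\ell-1}.
\]
The events counted by $X$ are pairwise independent. So the first and second moments give
\begin{equation}\label{eq:nu}
\frac{\nu(m)}{1+\nu(m)}\le p_m\le\nu(m).
\end{equation}
In particular, $\nu(m_0)\ge1/2$ and $\nu(m_0-1)<1$. Since $\nu(m-1)\ge(1-k/m)\nu(m)$, we obtain
\begin{equation}\label{eq:lower}
p_{m_0-t}\ge\frac13\Big(1-\frac k{m_0-t}\Big)^t\qquad\text{for }0\le t\le m_0-k.
\end{equation}

For (b), take $k=\lfloor\delta_\beta\beta n\rfloor$. When $m/n$ is close to $\beta$, we have $\nu(m)=q^{mH_q(k/m)-n+o(n)}$. The function $y\mapsto yH_q(\delta_\beta\beta/y)$ is strictly increasing and equals $1$ at $y=\beta$. So $m_0\sim\beta n$ by~\eqref{eq:nu}, and~\eqref{eq:lower} gives (b).

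For (c), note that $A_{n-2}$ has a circuit with probability at most $1/4$. So $m_0\ge n/2\ge4k$. Let $t=\lfloor m_0/(4k)\rfloor\ge m_0/(8k)$. Then~\eqref{eq:lower} gives $\pr(\tau\le m_0-t)\ge2/9$. Since $\pr(\tau\ge m_0)\ge1/2$, we get $\Var\tau\ge t^2/9$. On the other hand, $\nu(m_0-1)<1$ implies $((m_0-1)/k)^k\le q^n$. Also $(m_0-1)/k\ge6m_0/n\ge2+m_0/n$. Hence $k\log(2+m_0/n)\le n\log q$, and so $t\ge w/(24\log q)$.
\end{proof}

\section{Parameters}\label{sec:param}

\begin{proof}[Proof of Theorem~\ref{thm:param}]
Let $G$ be the distribution function of $F(A_m)$, and let $\cA=\{A:F(A)>s\}$. If $A_{m-1}\in\partial\cA$, then changing the last column of $A_m$ gives a member of $\cA$, and so $F(A_m)>s-1$. Thus $1-a=G(s)$ and $1-b\ge G(s-1)$. The tail bound follows from Lemmas~\ref{lem:step} and~\ref{lem:tail}.

Given $v_1,\ldots,v_{m-1}$, the value of $F$ lies in an interval of length one. By~\eqref{eq:cond},
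\[
\sum_{\ell\ge1}\frac\ell mW_\ell(F)=\ex\Var(F\mid v_1,\ldots,v_{m-1})\le\frac14 .
\]
In particular, $\Var F\le m/4$, which is $O(w(m))$ if $m>q^{n/4}$. Otherwise take $g$ as in Lemma~\ref{lem:step}. The levels $\ell>g$ contribute at most $m/(4(g+1))\le15w(m)$ to the variance. All values of $F$ lie in an interval of length $m$. So, by Lemma~\ref{lem:level}, the levels $1\le\ell\le g$ contribute at most $6m^2q^{-n/2}\le6$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
We may assume that $m$ is large, and that $F$ vanishes on the empty matroid, so that $|F(M)|\le m$. Binary matroids on $[m]$ correspond bijectively to subspaces of $\FF_2^m$. Hence the rank $R$ of $M$ satisfies $\pr(R=n)=O(2^{-(n-m/2)^2})$. Ranks outside $[m/3,2m/3]$ are therefore negligible.

For $n$ in this interval, the law of $M$ given $R=n$ is within total variation distance $2^{-m/3}$ of the law of $M[A_m]$. Let $e_n=\ex F(M[A_m])$. Replacing a column changes $F$ by at most two, so Theorem~\ref{thm:param} gives $\ex[(F(M)-e_n)^2\mid R=n]=O(1)$.

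Contracting a nonzero column of a uniform $(n+1)\times m$ matrix gives the matroid of a uniform $n\times(m-1)$ matrix. So does deleting a column of a uniform $n\times m$ matrix. Hence $|e_{n+1}-e_n|\le3$. It follows that
\[
\ex\big(F(M)-e_{\lfloor m/2\rfloor}\big)^2=O\big(1+\ex(R-m/2)^2\big)=O(1).\qedhere
\]
\end{proof}

\section{Submatroids}\label{sec:sub}

We first show that $N$ appears at time $m_E$ with a probability that is small but far larger than $q^{-n/2}$. The growth estimate~\eqref{eq:growth} then does the rest.

The matroid on a set $S$ of columns is determined by the kernel of the corresponding submatrix, which is a subspace of $\FF_q^S$. Consider a labelled matroid on $S$ with rank $r'\le n$ and co-rank $c'$. A kernel giving this matroid has a generator matrix $[I\,|\,T]$ that represents the dual matroid with respect to a fixed basis. By Lemma~\ref{lem:reps}, there are at most
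\begin{equation}\label{eq:kernels}
(q-1)^{r'}q^{qc'^2}
\end{equation}
such kernels. Each of them occurs with probability between $q^{-nc'}/4$ and $q^{-nc'}$.

\begin{lemma}\label{lem:weak}
If $N$ has co-rank $c$, then $\pr(\tau_N^{\rm sub}\le m_E)\ge2^{-7}q^{-(q+2)c^2}$.
\end{lemma}

\begin{proof}
Let $m=m_E$ and $k=|N|\le m$. Let $Y\le\FF_q^k$ be the kernel of a representation of $N$, regarded as a subspace of $\FF_q^m$. Let $\Gamma$ be the group generated by the permutations and nonzero scalings of the coordinates of $\FF_q^m$. For $\sigma\in\Gamma$, consider the event that the submatrix of $A_m$ with columns $\sigma([k])$ has kernel $\sigma Y$. This event has probability at least $q^{-nc}/4$, and it gives a copy of $N$. The events for $\sigma$ and $\sigma'$ both hold with probability at most $q^{-n\dim(\sigma Y+\sigma'Y)}$. By the second moment method,
\[
\pr(\tau_N^{\rm sub}\le m)\ge\frac1{16\,\ex_\sigma q^{n\dim(Y\cap\sigma Y)}},
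\]
where $\sigma$ is uniform in $\Gamma$. The space $Y$ has at most $q^{c^2}$ subspaces. For each $Z\le Y$, the subspace $\sigma^{-1}Z$ is uniform on the orbit $\Gamma Z$. Therefore
\[
\ex_\sigma q^{n\dim(Y\cap\sigma Y)}\le\sum_{Z\le Y}q^{n\dim Z}\,\pr(\sigma^{-1}Z\le Y)\le q^{2c^2}\max_{Z\le Y}\frac{q^{n\dim Z}}{|\Gamma Z|}.
\]
It remains to prove that every nonzero $Z\le Y$, of dimension $j$ say, satisfies
\begin{equation}\label{eq:orbit}
|\Gamma Z|\,q^{-nj}\ge\tfrac18q^{-qc^2}.
\end{equation}

Let $S$ be the support of $Z$, and let $Y'$ be the space of vectors in $Y$ that are supported in $S$. Then $Y'$ is the kernel of a representation of $N'=N|S$. Let $r'$ and $c'$ be the rank and co-rank of $N'$. Let $u$ be the number of matroids isomorphic to $N'$ whose ground set is contained in $[m]$. By~\eqref{eq:kernels} and the definition of $m_E$,
\[
\tfrac12\le u(q-1)^{r'}q^{qc^2}q^{-nc'}.
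\]
Each of these $u$ matroids arises from a member of $\Gamma Y'$ whose support is its ground set. Write a generator matrix of this member, on its support, as $[I\,|\,T]$. No column of $T$ is zero, so scaling these columns gives $(q-1)^{r'}$ different members of $\Gamma Y'$. Hence $|\Gamma Y'|\ge u(q-1)^{r'}$, and so $|\Gamma Y'|q^{-nc'}\ge\frac12q^{-qc^2}$.

Every member of $\Gamma Y'$ contains a member of $\Gamma Z$ with the same support. Since $|S|=r'+c'$ and $r'\le n$,
\[
|\Gamma Y'|\le|\Gamma Z|\gbinom{|S|-j}{c'-j}\le4|\Gamma Z|\,q^{n(c'-j)}.
\]
The last two estimates give~\eqref{eq:orbit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Let $c'=\lceil4\log_q(qm_E)\rceil=o(n)$, and suppose that $c\ge c'$. Consider a submatroid of $N$ consisting of a basis and $c'$ further elements. By~\eqref{eq:kernels}, its expected number of copies at time $m_E$ is at most
\[
m_E^{\,n+c'}q^{\,n+qc'^2-nc'}\le q^{-nc'/2}.
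\]
This contradicts the definition of $m_E$. So $c=O(\log m_E)$. The expected number of circuits in $M[A_m]$ is at most $q^{m-n}$, and $N$ has a circuit, so $m_E\ge n/2$ for large $n$. It follows that $c^2w(m_E)=O(m_E\log^3m_E/n)=o(m_E)$.

Let $p_m=\pr(\tau_N^{\rm sub}\le m)$, and let $m_0$ be the median. Markov's inequality gives $m_0\ge m_E$. By Lemma~\ref{lem:weak}, $p_{m_E}\ge24q^{-n/2}$ for large $n$. Put $t=\min\{m_0-m_E-1,\,m_E\}$, and suppose that $t>0$. For $m_E<m\le m_E+t$ we have $p_{m_E}\le p_m<1/2$, so~\eqref{eq:growth} applies at each of these steps. Thus
\[
2^{-7}q^{-(q+2)c^2}\le p_{m_E}\le\exp\Big(-\frac t{120\,w(2m_E)}\Big).
\]
Hence $t=O(c^2w(m_E))=o(m_E)$, which forces $t=m_0-m_E-1$. In all cases $m_0=m_E+O(c^2w(m_E))$. The second moment bound in Theorem~\ref{thm:main} completes the proof.
\end{proof}

\section{Minors}\label{sec:minor}

Throughout this section $k=|N|$. If an $r\times s'$ matrix contains a copy of $N$, then a random set of $s$ of its columns retains that copy with probability $\binom sk/\binom{s'}k$. Hence
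\begin{equation}\label{eq:scale}
\pi_N(s)\le\pi_N(s')\le(es'/s)^k\,\pi_N(s)\qquad\text{for }k\le s\le s'.
\end{equation}

Fix a nontrivial additive character $\psi$ of $\FF_q$. For matrices of the same shape, write $\langle\Lambda,T\rangle=\sum_{i,j}\Lambda_{ij}T_{ij}$. Let $\cT$ be the set of $r\times s$ matrices whose matroid has a submatroid isomorphic to $N$, and expand
\[
\mathbf 1_\cT(T)=\sum_{\Lambda\in\FF_q^{r\times s}}\alpha_\Lambda\,\psi(\langle\Lambda,T\rangle).
\]
Let $V_j$ be the sum of $|\alpha_\Lambda|^2$ over all $\Lambda$ of rank $j$. Then $\alpha_0=\pi_N(s)$ and $\sum_jV_j=\pi_N(s)$. The next bound does not depend on $s$. This is what allows thresholds that are not polynomial in $n$.

\begin{lemma}\label{lem:rank}
For $s\ge k$ and $1\le j\le r$, we have $V_j\le q^{6jk}\pi_N(s)^2$.
\end{lemma}

\begin{proof}
Let $T$ be a uniform $r\times s$ matrix, and let $B$ be formed by its first $j$ rows. A matrix $\Lambda$ of rank $j$ has one of at most $q^{jr}$ column spaces. As $\cT$ is invariant, all these column spaces contribute equally to $V_j$. By Parseval's identity, the sum of $|\alpha_\Lambda|^2$ over those $\Lambda$ that vanish outside the first $j$ rows is $\ex[\pr(T\in\cT\mid B)^2]$. Thus
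\[
V_j\le q^{jr}\,\pi_N(s)\max_{B_0}\pr(T\in\cT\mid B=B_0).
\]
Fix $B_0$, and scan the columns of a uniform $r\times2sq^j$ matrix from left to right. Select the first column whose top $j$ entries match the first column of $B_0$, then the next one that matches the second column of $B_0$, and so on. Each wait has mean $q^j$. By Markov's inequality, $s$ columns are selected with probability at least $1/2$. Given this, they have the law of $T$ conditioned on $B=B_0$. By~\eqref{eq:scale},
\[
\pr(T\in\cT\mid B=B_0)\le2\pi_N(2sq^j)\le2(2eq^j)^k\pi_N(s).
\]
The lemma follows because $r\le k$ and $2(2e)^k\le q^{4k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Fix $0<\eps<1/2$, and write $u=n-r$.

We first show that a.a.s.\ $\tau_N>(1-2\eps)m_N$. If $(1-2\eps)m_N\le(1-\eps/2)n$, then the matroid is a.a.s.\ still free at that time. Otherwise let $m=\lfloor(1-\eps)m_N\rfloor\ge(1+\eps/2)n-1$. Then $A_m$ a.a.s.\ has rank $n$. In that case an $N$-minor is a submatroid of $M[A_m]/C$ for some independent set $C$ of size $u$~\cite[Lemma 3.3.2]{Ox}. Given that $C$ is independent, $M[A_m]/C$ is the matroid of a uniform $r\times(m-u)$ matrix. By the minimality of $m_N$, the expected number of such sets $C$ is at most
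\[
\binom mu\pi_N(m)\le\Big(\frac m{m_N-1}\Big)^u\binom{m_N-1}u\pi_N(m_N-1)\le(1-\eps/2)^u=o(1).
\]

For the upper bound, put
\[
m_1=\lceil(1+\eps)m_N\rceil,\qquad s=\lceil\eps m_N\rceil,\qquad K=\binom{m_1}u,\qquad\pi=\pi_N(s).
\]
By~\eqref{eq:scale} and the assumption $k=o(n)$,
\begin{equation}\label{eq:Kpi}
K\pi\ge(1+\eps)^u(\eps/e)^k\binom{m_N}u\pi_N(m_N)\ge(1+\eps)^{n-o(n)}.
\end{equation}
Write
\[
A_{m_1+s}=\begin{bmatrix}P&T_0\\H&Q\end{bmatrix},
\]
where $H$ is $u\times m_1$ and $T_0$ is $r\times s$. For a $u$-subset $C$ of $[m_1]$, let $I_C$ be the indicator of the event that the submatrix $H_C$ with columns $C$ is invertible. When it is, let $X_C$ be the unique $m_1\times s$ matrix with $HX_C=Q$ that vanishes outside the rows in $C$. After $C$ is contracted, the last $s$ columns are represented by $T_C=T_0-PX_C$. So it suffices to show that
\[
Z:=\frac1K\sum_{C:\,I_C=1}\mathbf 1_\cT(T_C)
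\]
is a.a.s.\ positive. We have
\[
Z=\sum_\Lambda\alpha_\Lambda\phi(\Lambda),\qquad\text{where}\qquad\phi(\Lambda)=\frac1K\sum_{C:\,I_C=1}\psi(\langle\Lambda,T_C\rangle).
\]
For independent uniform $u$-subsets $C,C'$ of $[m_1]$, let $d=|C\setminus C'|$, and define $\theta_j=\ex q^{-jd}$.

\begin{claim}\label{claim:phi}
We have $\ex\phi(0)>1/4$ and $\Var\phi(0)\le\theta_1$. If $\Lambda$ has rank $j$, then $\ex|\phi(\Lambda)|^2\le\theta_j$.
\end{claim}

\begin{claim}\label{claim:theta}
There is an integer $J\ge1$ such that $\theta_J/\pi=e^{-\Omega(n)}$ and $\max_{1\le j\le J}q^{6jk}\theta_j=e^{-\Omega(n)}$.
\end{claim}

Each $\phi(\Lambda)$ is the product of $\psi(\langle\Lambda,T_0\rangle)$ and a function of $P,H,Q$. So these random variables are orthogonal. Apply Lemma~\ref{lem:rank} for $j\le J$, and use $\theta_j\le\theta_J$ for $j>J$. The claims give
\[
\ex\Big|\frac Z\pi-\phi(0)\Big|^2\le\sum_{j=1}^r\frac{\theta_jV_j}{\pi^2}\le r\max_{1\le j\le J}q^{6jk}\theta_j+\frac{\theta_J}\pi=o(1).
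\]
They also show that a.a.s.\ $\phi(0)>1/5$. Hence a.a.s.\ $Z>0$, and then $\tau_N\le m_1+s\le(1+2\eps)m_N+2$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:phi}]
Each $I_C$ has mean greater than $1/4$. Fix $C$ and $C'$ with $|C\setminus C'|=d$. Given $H_{C\cap C'}$, the indicators $I_C$ and $I_{C'}$ are independent. Their common conditional mean is zero if the columns of $H_{C\cap C'}$ are dependent, and is a fixed number in $[0,1]$ otherwise. Their covariance is thus at most the probability that these $u-d$ columns are dependent, which is at most $q^{-d}$. Averaging over $C$ and $C'$ gives $\Var\phi(0)\le\theta_1$.

Next suppose that $I_C=I_{C'}=1$. The average of $\psi(\langle\Lambda,T_C-T_{C'}\rangle)$ over $P$ is one if $X_C\Lambda^{\top}=X_{C'}\Lambda^{\top}$, and zero otherwise. In the first case, this common matrix vanishes outside the rows in $C\cap C'$. Multiplying by $H$ shows that every column of $Q\Lambda^{\top}$ lies in the column span of $H_{C\cap C'}$. This span has codimension at least $d$. Some $j$ columns of $Q\Lambda^{\top}$ are independent uniform vectors that are also independent of $H$. So the first case has probability at most $q^{-jd}$. Averaging over $C$ and $C'$ gives $\ex|\phi(\Lambda)|^2\le\theta_j$.
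\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:theta}]
The variable $d$ is hypergeometric, with mean $u(1-u/m_1)\ge\eps u/2$. The Chernoff bound~\cite[Theorem 2.10]{JLR} gives $\theta_1=e^{-\Omega(n)}$, and hence $q^{6k}\theta_1=e^{-\Omega(n)}$. Also, for every $j$,
\[
K\theta_j=\sum_i\binom ui\binom{m_1-u}iq^{-ji}\le\sum_i\frac{(nm_1q^{-j})^i}{(i!)^2}\le\exp\Big(2\sqrt{nm_1q^{-j}}\Big).
\]
Let $\xi=\frac14\log(1+\eps)$ and $J=\lceil\log_q(m_1/(\xi^2n))\rceil$. Then $\theta_J\le(1+\eps)^{n/2}/K$. By~\eqref{eq:Kpi}, $\theta_J/\pi=e^{-\Omega(n)}$. Since $K\ge(m_1/n)^u$ and $m_1/n\ge1+\eps$, we also have
\[
q^{6Jk}\theta_J\le(q\xi^{-2})^{6k}(1+\eps)^{n/2}(m_1/n)^{6k-u}=e^{-\Omega(n)}.
\]
Finally, $q^{6jk}\theta_j=\ex q^{j(6k-d)}$ is a convex function of $j$. So its maximum on $[1,J]$ is attained at an endpoint.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
A uniform $r\times k$ matrix has a given $r$-dimensional row space with probability between $q^{-rc}/4$ and $q^{-rc}$. So $\pi_N(m)\ge q^{-rc}/4$ for $m\ge k$.

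For an upper bound, we count the representations $[I\,|\,T]$ of $N$ with respect to a fixed basis. Divide the rows of $T$ into $O(1+r/\sqrt c)$ groups of at most $\sqrt c$ rows. Each group represents a fixed minor of $N$. By Lemma~\ref{lem:reps}, there are $q^{O(c+r\sqrt c)}$ choices for $T$. This is $e^{o(n)}$, because $r\sqrt c=\sqrt{r\cdot rc}=o(n)$. Hence, for $n\le m=O(n)$,
\[
\pi_N(m)\le m^ke^{o(n)}q^{-rc}=q^{-\gamma n+o(n)}.
\]
For fixed $y\ge1$ and $m\sim yn$ with $m\ge n$, Stirling's formula gives
\[
\log\binom m{n-r}=\big(y\log y-(y-1)\log(y-1)\big)n+o(n).
\]
The coefficient of $n$ is strictly increasing in $y$. Thus $m_N\sim\beta n$, and the corollary follows from Theorems~\ref{thm:minor} and~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:linear}\rm
Fix $0<\gamma<1/(2q)$, and let $N$ consist of one coloop and $c=\lfloor\gamma n\rfloor$ loops. Then $\pi_N(n+c)\ge q^{-c}/2$ and $\binom{n+c}{n-1}\ge2q^c$, so $m_N\le n+c$. Now let $m=n+c+\lfloor\delta n\rfloor$. If $A_m$ has rank $n$, then an $N$-minor requires a hyperplane containing $n-1+c$ columns. This has probability at most $q^{1-c}\binom m{n-1+c}$, which tends to zero when $\delta>0$ is small enough. So the hypothesis $|N|=o(n)$ in Theorem~\ref{thm:minor} cannot be relaxed to $|N|\le\eps n$.
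\end{remark}

\end{document}
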